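\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\lm}{\lambda}
\newcommand{\pa}{\partial}

\title{Classification of Planar Solutions to the Master Equations for Fractional Vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the finite-energy self-dual vortices on the plane for any number of Abelian gauge fields and Higgs fields, with arbitrary charges and Fayet--Iliopoulos parameters. No non-degeneracy of the vacuum is assumed. Every vortex comes from a system of polynomials, and the solutions of the corresponding master equation are parametrized by their magnetic flux, which ranges over an explicit convex set. At a degenerate vacuum this set may have positive dimension, so that uniqueness and flux quantization fail. For the system studied by Lin, Tarantello and Yang, we also find the exact range of parameters in which the Higgs fields always stay below their vacuum values.
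\end{abstract}

\section{Introduction}

At critical coupling, the vortices of the Abelian Higgs model are the finite-energy solutions over $\R^2=\C$ of
\[
D_1\phi+\ii D_2\phi=0,\qquad F+\tfrac12(|\phi|^2-1)=0 .
\]
Taubes \cite{T,JT} showed that such a solution has finitely many zeros, which may be placed at will and determine it up to gauge. If $P$ is a polynomial with these zeros and $\phi=P\e^{v/2}$, the problem is equivalent to the master equation
\begin{equation}
\Delta v=|P|^2\e^v-1 .
\end{equation}

With several Higgs fields there is a moduli space of vacua, which may be singular. Eto, Fujimori, Gudnason, Konishi, Nagashima, Nitta, Ohashi and Vinci \cite{Eto} observed that a vortex of minimal winding can then split into several peaks, and called it fractional. Their master equations contain one polynomial for each Higgs field. In their $U(1)\times U(1)$ model they are mainly interested in parameters for which one vacuum leaves a $U(1)$ unbroken.

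Lin, Tarantello and Yang \cite{LTY} proved existence and uniqueness for these equations, on a torus and on the plane, when the polynomials are tied together by a monomial relation. They also obtained pointwise bounds under a sufficient condition on the parameters. On compact surfaces, existence and uniqueness are now settled for arbitrary charges by Baptista \cite{Ba} and Miyatake \cite{Mi}. On the plane, Yang \cite{Y2} treated systems with as many gauge fields as Higgs fields, and Xu \cite{Xu} treated $U(1)$ with several Higgs fields. The most general planar result known to us is the classification of Venugopalan and Woodward \cite{VW}. In the Abelian linear case (their Proposition 1.2), it requires that the charges lie in an open half-space and that every vacuum break the gauge group to a finite group. The second requirement excludes the parameters of \cite{Eto} just mentioned.

Different behavior is expected when a gauge symmetry survives. For a square charge matrix, Schroers \cite{Sch} derived restrictions on the flux from assumed asymptotic forms, and predicted families of solutions with non-integral flux. Continuous families are known rigorously for the gauged $O(3)$ sigma model \cite{Y1}, and for the Toda equations with opposite sign, where they are indexed by a polytope \cite{Mo,LM,GIL}.

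Here we classify the planar solutions without either requirement of \cite{VW}. We show that finite energy forces the holomorphic data to be polynomials, and that the flux is a bijection from the solutions onto a convex set described by linear algebra. For a square charge matrix this proves that the restrictions of \cite{Sch} are necessary and sufficient. We also replace the hypothesis for the pointwise bounds of \cite{LTY} by a necessary and sufficient one. Non-Abelian groups and nonlinear targets, which \cite{VW} allows, are not considered.

The main difficulty is that the Higgs fields may decay at different rates, which are not known in advance. The fields that are not integrable must cancel in the equation scale by scale. This leads to a balancing condition of the type in Kohlberg's criterion for the nucleolus of a game \cite{Ko}, and we solve it by successive linear programs, as is done for the nucleolus. We then use Dirichlet problems on large disks and the subharmonicity of the distance between solutions, a method familiar from Hermitian--Einstein metrics \cite{Si,Do}. The theorems are stated in \S2. The classification is proved in \S\S3--6 and the pointwise estimates in \S7. In \S8 we work out the $U(1)\times U(1)$ model.

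\section{The master equations and main theorems}

Write $z=x_1+\ii x_2$ and $r=|x|$. The symbols $O$ and $o$ refer to $r\to\infty$. Fix charges $Q_1,\dots,Q_n$ spanning $\R^k$, not necessarily integral, and a vector $\xi\in\R^k$. Coupling constants are absorbed into these data. For an $\R^k$-valued gauge potential $\mathbf A=(A_1,A_2)$ and complex fields $\phi_1,\dots,\phi_n$, put $F=\pa_1A_2-\pa_2A_1$ and $D\phi_i=\nabla\phi_i-\ii(Q_i\cdot\mathbf A)\phi_i$. The energy is the integral of
\begin{equation}
\mathcal H=\frac12|F|^2+\frac12\sum_i|D\phi_i|^2+\frac18\Big|\sum_i|\phi_i|^2Q_i-\xi\Big|^2,
\end{equation}
and the self-dual equations are
\begin{equation}\label{bps}
D_1\phi_i+\ii D_2\phi_i=0,\qquad F+\frac12\Big(\sum_i|\phi_i|^2Q_i-\xi\Big)=0 .
\end{equation}
A smooth map $\chi:\R^2\to\R^k$ acts as the gauge transformation $(\mathbf A,\phi_i)\mapsto(\mathbf A+\nabla\chi,\e^{\ii Q_i\cdot\chi}\phi_i)$. For holomorphic $P_i$ and $v:\R^2\to\R^k$, the substitution
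\begin{equation}\label{sub}
\mathbf A=\tfrac12(\pa_2v,-\pa_1v),\qquad \phi_i=P_i\,\e^{Q_i\cdot v/2}
\end{equation}
gives $F=-\frac12\Delta v$ and turns (\ref{bps}) into the master equation
\begin{equation}\label{M}
\Delta v=\sum_{i=1}^n\rho_iQ_i-\xi,\qquad \rho_i=|P_i|^2\e^{Q_i\cdot v}.
\end{equation}

Let the $P_i$ be nonzero polynomials of degrees $d_i$. If $v$ behaves like $-2\nu\ln r$ with $\nu\in\R^k$, then $|\phi_i|$ behaves like $r^{-\gamma_i(\nu)}$, where
\[
\gamma_i(\nu)=Q_i\cdot\nu-d_i,\qquad i=1,\dots,n .
\]
We add an index $0$ by setting $Q_0=-\xi$ and $\gamma_0\equiv0$, and define
\[
S_t(\nu)=\{i\in\{0,1,\dots,n\}:\gamma_i(\nu)\le t\},\qquad t\in\R .
\]
A set $S$ of indices is \emph{balanced} if $\sum_{i\in S}c_iQ_i=0$ for some numbers $c_i>0$. The empty set is balanced. Sums with no range indicated run over $1,\dots,n$.

The \emph{flux set} $\Pi$ consists of all $\nu\in\R^k$ such that
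\begin{itemize}
\item[(F1)] $S_t(\nu)$ is balanced for every $t<1$;
\item[(F2)] $\nu\cdot\omega<0$ for every $\omega\ne0$ with $\xi\cdot\omega=0$ and $Q_i\cdot\omega\ge0$ for all $i$.
\end{itemize}
Let $\Gamma$ be the convex cone generated by $Q_1,\dots,Q_n$. Condition (F2) is void when $\xi$ is interior to $\Gamma$.

\begin{theorem}\label{T1}
Consider (\ref{M}) with arbitrary nonzero polynomials $P_i$.

(i) For each $\nu\in\Pi$ there is exactly one solution $v_\nu$ with
\begin{equation}\label{asy}
v_\nu=-2\nu\ln r+o(\ln r).
\end{equation}
Every solution with $v=O(\ln r)$ is one of these.

(ii) The remainder in (\ref{asy}) is $O(\ln\ln r)$. The field $F$ is integrable and $\int_{\R^2}F\dd x=2\pi\nu$. If $\gamma_i(\nu)<1$, then $r^{2\gamma_i(\nu)}\rho_i$ has a finite positive limit at infinity. Otherwise $\rho_i=O(r^{-2})$.

(iii) The set $\Pi$ is convex. It is empty if $\xi\notin\Gamma$, and is a nonempty compact polytope if $\xi$ is interior to $\Gamma$. A point $\nu\in\Pi$ is the only one if and only if the $Q_i$, $i\in S_1(\nu)$, generate $\R^k$ as a convex cone.
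\end{theorem}

The next theorem shows that no vortex of finite energy is lost by considering polynomials and logarithmic growth.

\begin{theorem}\label{T2}
(i) For a solution $v$ of (\ref{M}) with nonzero polynomials $P_i$, the following are equivalent:
\begin{itemize}
\item[(a)] the energy is finite;
\item[(b)] the $\rho_i$ are bounded and $\sum\rho_iQ_i\to\xi$ at infinity;
\item[(c)] $v=v_\nu$, where $\nu\in\Pi$ and $\gamma_i(\nu)\ge0$ for all $i$.
\end{itemize}
In that case the energy equals $\pi\,\xi\cdot\nu$.

(ii) Every smooth finite-energy solution of (\ref{bps}) in which no $\phi_i$ vanishes identically is gauge equivalent to (\ref{sub}), with polynomials $P_i$ and $v=v_\nu$ as in (c). The data $(P,\nu)$ and $(P',\nu')$ give gauge equivalent solutions if and only if $\nu'=\nu$ and $P_i'=\e^{Q_i\cdot\zeta}P_i$ for all $i$, for some $\zeta\in\C^k$.
\end{theorem}

\begin{remark}
Fields that vanish identically can be discarded. The component of $F$ orthogonal to the remaining charges is then constant, hence zero by finite energy, and the corresponding part of $\mathbf A$ can be gauged away. So Theorem \ref{T2} covers all finite-energy solutions.

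If the charges lie in an open half-space, no nonempty subset of $\{1,\dots,n\}$ is balanced, and (F1) implies $\gamma_i(\nu)\geq 0$. Suppose also that $\xi$ lies in no cone generated by fewer than $k$ charges. Then $\nu\in\Pi$ just means that all $\gamma_i(\nu)\ge0$ and that $\xi$ lies in the cone of the charges with $\gamma_i(\nu)=0$. This is the case in \cite[Proposition 1.2]{VW}.
\end{remark}

The $U(1)\times U(1)$ model has three fields, with
\begin{equation}\label{model}
\begin{gathered}
Q_A=(m\sqrt{\lm_1},0),\quad Q_B=(\sqrt{\lm_1},\sqrt{\lm_2}),\quad Q_C=(\sqrt{\lm_1},-\sqrt{\lm_2}),\\
\xi=(\sqrt{\lm_1}\,\xi_1,\sqrt{\lm_2}\,\xi_2),
\end{gathered}
\end{equation}
where $m$ is a positive integer and $\lm_1,\lm_2>0$. The system of \cite{LTY} is the special case $P_A=Ah_1^m$, $P_B=Bh_1h_2$, $P_C=Ch_1/h_2$. Here $h_j=\prod_{s=1}^{N_j}(z-p_{j,s})$, $h_2$ divides $h_1$, and the constants satisfy
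\begin{equation}\label{vac}
m|A|^2+|B|^2+|C|^2=\xi_1,\qquad |B|^2-|C|^2=\xi_2,\qquad BC\ne0 .
\end{equation}
The first field is omitted if $A=0$. For $u_j=\ln|h_j|^2+\sqrt{\lm_j}\,v_j$ the equations read
\begin{equation}\label{L}
\begin{aligned}
\Delta u_1&=\lm_1\big(m|A|^2\e^{mu_1}+|B|^2\e^{u_1+u_2}+|C|^2\e^{u_1-u_2}-\xi_1\big)+4\pi\sum_{s}\delta_{p_{1,s}},\\
\Delta u_2&=\lm_2\big(|B|^2\e^{u_1+u_2}-|C|^2\e^{u_1-u_2}-\xi_2\big)+4\pi\sum_{s}\delta_{p_{2,s}}.
\end{aligned}
\end{equation}
In this case $\Pi$ is the single point at which all $\gamma_i$ vanish. By the theorems above, $(u_1,u_2)$ tends at infinity to a zero of the nonlinear terms, which is $(0,0)$ by strict convexity of their potential. This recovers the existence and uniqueness in \cite{LTY} of the \emph{planar solution}, meaning the one that vanishes at infinity.

\begin{theorem}\label{T3}
Assume (\ref{vac}). The following are equivalent.

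(a) The parameters satisfy
\begin{equation}\label{sharp}
m|A|^2\le\min\Big\{1,\frac2m\Big\}\Big(\frac{\lm_2}{\lm_1}-1\Big)\min\{|B|^2,|C|^2\}.
\end{equation}

(b) For every choice of vortex points, the planar solution of (\ref{L}) satisfies $u_1\pm u_2\le0$.

(c) For every choice of vortex points, it satisfies
\begin{equation}\label{quant}
\begin{aligned}
m|A|^2\|1-\e^{mu_1}\|_1+2|B|^2\|1-\e^{u_1+u_2}\|_1&=4\pi(N_1/\lm_1+N_2/\lm_2),\\
m|A|^2\|1-\e^{mu_1}\|_1+2|C|^2\|1-\e^{u_1-u_2}\|_1&=4\pi(N_1/\lm_1-N_2/\lm_2).
\end{aligned}
\end{equation}

Under (\ref{sharp}), the conclusions of (b) and (c) also hold for every doubly periodic solution, with norms taken over a cell. In both settings each of $u_1\pm u_2$ is then negative everywhere or identically zero.
\end{theorem}

The sufficiency of (\ref{sharp}) with strict inequality and $|B|>|C|$ is \cite[Theorem 2.2(iv)]{LTY}. The remaining cases and the necessity are the new part.

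\section{Proof of Theorem 2.1: the flux set}

Suppose $\xi\notin\Gamma$. No set containing $0$ is balanced, so $\Pi=\emptyset$. There is $\omega$ with $Q_i\cdot\omega\ge0>\xi\cdot\omega$ for $i\geq 1$. Then $\Delta(v\cdot\omega)\ge-\xi\cdot\omega>0$, which rules out $v=O(\ln r)$. We therefore assume $\xi\in\Gamma$ until the end of \S5. In \S\S3--6, $c$ and $C$ denote positive constants.

\begin{lemma}\label{L1}
There is $\nu^0\in\R^k$ such that $S_t(\nu^0)$ is balanced for every $t\le1$.
\end{lemma}

\begin{proof}
We use the following observation. Let $S$ be balanced and let $L$ be the span of its vectors. Let $K$ be a polyhedron in a translate of $L^\perp$, defined by inequalities $Q_j\cdot\nu\ge b_j$. If $T$ is the set of inequalities active at a relative interior point of $K$, then $S\cup T$ is balanced. Indeed, these inequalities are equalities throughout $K$. So there is no $\eta\in L^\perp$ for which the $Q_j\cdot\eta$, $j\in T$, are nonnegative and not all zero. By Stiemke's theorem of the alternative, $\sum_Tc_jQ_j\in L$ with all $c_j>0$. Express this vector through the $Q_i$, $i\in S$, and add a large multiple of the positive relation on $S$.

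Consider pairs $(\nu,t)$ with $t\le1$ and $S_s(\nu)$ balanced for all $s\le t$. Such pairs exist, since $t$ may be very negative. Choose one for which $S=S_t(\nu)$ has the most elements. We may assume $t<1$. Put $t_*=0$ if $t<0$, and $t_*=1$ otherwise. With $L$ as above, let
\[
K_s=\{\nu'\in\nu+L^\perp:\gamma_j(\nu')\ge s\text{ for all }j\notin S\cup\{0\}\}.
\]
Projections of polyhedra are closed, so there is a largest $t'\le t_*$ with $K_{t'}\ne\emptyset$, and $t'>t$. For $\nu'\in K_{t'}$ and $s<t'$, the set $S_s(\nu')=S_{\min\{s,t\}}(\nu)$ is balanced.

Suppose $t'=0$. As $\xi\in\Gamma$, the function $Q_0\cdot\nu'$ is bounded above on $K_0$ and attains its maximum $b_0$. Add the inequality $Q_0\cdot\nu'\ge b_0$ and take $\nu'$ in the relative interior of the resulting polyhedron. Then $S_0(\nu')$ is balanced and contains $S\cup\{0\}$, contrary to the choice of $S$.

So $t'\ne0$. For $\nu'$ in the relative interior of $K_{t'}$, the set $S_{t'}(\nu')=S\cup T$ is balanced. If $t'<t_*$, then $T\neq\emptyset$ by maximality of $t'$, again a contradiction. Hence $t'=1$, and we take $\nu^0=\nu'$.
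\end{proof}

Fix such a $\nu^0$ and put
\[
\alpha_i=\gamma_i(\nu^0),\qquad J=\{i\ge1:\alpha_i\le1\},\qquad L=\operatorname{span}\{Q_i:i\in J\}.
\]
Since $S_0(\nu^0)$ is balanced, $\xi$ is a combination of the $Q_i$ with $i\ge1$ and $\alpha_i\le0$. In particular $\xi\in L$. Below, $j\notin J$ always refers to an index $j\ge1$.

\begin{lemma}\label{L2}
The set of vectors satisfying (F1) is
\[
\Pi_0=\{\nu\in\nu^0+L^\perp:\gamma_j(\nu)\ge1\text{ for all }j\notin J\}.
\]
\end{lemma}

\begin{proof}
If $\nu\in\Pi_0$, then $S_t(\nu)=S_t(\nu^0)$ for $t<1$. Conversely, let $\nu$ satisfy (F1) and put $\eta=\nu-\nu^0$. Let $t$ be the least value of $\min\{\alpha_i,\gamma_i(\nu)\}$ over the $i\ge1$ with $Q_i\cdot\eta\ne0$, and suppose $t<1$. Then $Q_i\cdot\eta\ge0$ on $S_t(\nu^0)\setminus\{0\}$ and $Q_i\cdot\eta\le0$ on $S_t(\nu)\setminus\{0\}$, with at least one strict inequality. But the same vector, namely $\xi$ if $t\ge0$ and $0$ if $t<0$, is a combination of either family with positive coefficients. Pairing it with $\eta$ gives a contradiction.

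Thus $\gamma_i(\nu)=\alpha_i$ whenever either number is less than $1$. It follows that $\gamma_j(\nu)\ge1$ for $j\notin J$, that $\xi\cdot\eta=0$, and that $Q_i\cdot\eta\ge0$ for $i\in J$. Since $J\cup\{0\}$ is balanced, $\eta\in L^\perp$.
\end{proof}

Part (iii) of Theorem \ref{T1} follows. Condition (F2) defines an open convex set, and $\nu^0$ is interior to $\Pi_0$ in $\nu^0+L^\perp$. So $\Pi$ is convex, and has dimension $k-\dim L$ if it is nonempty. If $\xi$ is interior to $\Gamma$, then $\Pi=\Pi_0$. This set is bounded, because a recession direction $\omega$ satisfies $\xi\cdot\omega=0$ and $Q_i\cdot\omega\ge0$ for all $i$. If $\Pi=\{\nu\}$, then $L=\R^k$, so the balanced family indexed by $S_1(\nu)=J\cup\{0\}$ generates $\R^k$ as a cone. The converse holds because $Q_i\cdot(\nu'-\nu)\ge0$ for all $\nu,\nu'\in\Pi_0$ and $i\in S_1(\nu)$.

Next we build approximate solutions. Let $t_1<\dots<t_p$ be the distinct values of $\alpha_i$, $i\in J\cup\{0\}$. Let $L_l$ be the span of the $Q_i$ with $i\in J$ and $\alpha_i\le t_l$, and let $L_0=\{0\}$. Denote by $\pi_l$ the orthogonal projection onto $V_l=L_l\cap L_{l-1}^\perp$. Then $\pi_lQ_i=0$ if $\alpha_i<t_l$, and the $\pi_lQ_i$ with $i\in J$ and $\alpha_i=t_l$ span $V_l$.

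\begin{lemma}\label{L3}
For large $r$ there is a smooth $L$-valued function $y_0$, with a limit at infinity and $\Delta y_0=O(r^{-2-\varepsilon})$ for some $\varepsilon>0$, such that $w_0=-2\nu^0\ln r+y_0$ satisfies
\begin{equation}\label{alg}
\sum_{i\in J}|P_i|^2\e^{Q_i\cdot w_0}Q_i=\xi .
\end{equation}
\end{lemma}

\begin{proof}
Write $|P_i|^2=r^{2d_i}g_i(1/z)$, with $g_i$ smooth and $g_i(0)>0$. Applying $r^{2t_l}\pi_l$ turns (\ref{alg}) into the equivalent system
\[
\sum_{i\in J,\ \alpha_i\ge t_l}r^{-2(\alpha_i-t_l)}g_i(1/z)\,\e^{Q_i\cdot y_0}\pi_lQ_i=r^{2t_l}\pi_l\xi,\qquad l=1,\dots,p .
\]
Here $\pi_l\xi=0$ if $t_l>0$. Regard $1/z$ and the finitely many negative powers of $r$ as independent parameters. When they vanish, the system becomes
\begin{equation}\label{lim}
\sum_{i\in J,\ \alpha_i=t_l}g_i(0)\,\e^{Q_i\cdot y_0}\pi_lQ_i=\xi^{(l)},
\end{equation}
where $\xi^{(l)}=\pi_l\xi$ if $t_l=0$, and $\xi^{(l)}=0$ otherwise. Applying $\pi_l$ to the positive relation on $S_{t_l}(\nu^0)$ gives $\xi^{(l)}=\sum c_i\pi_lQ_i$, over the same indices, with $c_i>0$.

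The $l$-th equation in (\ref{lim}) involves only $\pi_1y_0,\dots,\pi_ly_0$. Given the first $l-1$ of these, it says that $\zeta=\pi_ly_0$ is a critical point on $V_l$ of a function
\[
\sum_{i\in J,\ \alpha_i=t_l}\big(b_i\e^{Q_i\cdot\zeta}-c_iQ_i\cdot\zeta\big),\qquad b_i>0 .
\]
This function is coercive and has positive definite Hessian. Hence (\ref{lim}) has a solution, at which its Jacobian is block triangular and invertible. By the implicit function theorem, $y_0$ exists as a smooth function of the parameters. Their first and second derivatives in $x$ are $O(r^{-1-\varepsilon})$ and $O(r^{-2-\varepsilon})$, which gives the estimate.
\end{proof}

For a smooth map $w:\R^2\to\R^k$, write
\[
\sigma_i=|P_i|^2\e^{Q_i\cdot w},\qquad E(w)=\Delta w-\sum\sigma_iQ_i+\xi .
\]
Choose $K>0$ with $K(\alpha_j-1)\ge1$ for all $j\notin J$. To $\nu\in\Pi_0$ we attach a smooth map $w$ that is given for large $r$ by
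\begin{equation}\label{w}
w=w_0-2(\nu-\nu^0)(\ln r-K\ln\ln r).
\end{equation}
Since $\nu-\nu^0\in L^\perp$,
\begin{equation}\label{wJ}
\sum_{i\in J}\sigma_iQ_i=\xi\ \text{ for large }r,\qquad \lim r^{2\alpha_i}\sigma_i\in(0,\infty)\ \text{ for }i\in J .
\end{equation}
For $j\notin J$ we have
\begin{equation}\label{wj}
\ln\sigma_j=-2\gamma_j(\nu)(\ln r-K\ln\ln r)-2\alpha_jK\ln\ln r+O(1).
\end{equation}
As $\gamma_j(\nu)\ge1$, this gives $\sigma_j=O((r\ln r)^{-2})$. Consequently
\begin{equation}\label{E}
|\Delta w|+|E(w)|=O\big((r\ln r)^{-2}\big),\qquad w=-2\nu\ln r+O(\ln\ln r).
\end{equation}

\section{Proof of Theorem 2.1: existence and asymptotics}

Let $\overline Z(r)$ be the mean of a function $Z$ on the circle of radius $r$, and let $B_r$ be the disk it bounds. If $Z$ is smooth and the negative part of $\Delta Z$ is integrable, the divergence theorem gives
\begin{equation}\label{mean}
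\lim_{r\to\infty}\frac{\overline Z(r)}{\ln r}=\frac1{2\pi}\int_{\R^2}\Delta Z\dd x\in(-\infty,\infty].
\end{equation}
In particular $\int\Delta w\dd x=-4\pi\nu$. The identity $(r\overline Z{}')'=r\overline{\Delta Z}$ also gives the following fact.
\begin{itemize}
\item[($*$)] Near infinity, let $Z\le C\ln r$ be continuous and let $\Delta Z\ge f_1-f_2$ in distributions, where $f_1,f_2\ge0$ are continuous and $f_2$ is integrable. Then $f_1$ is integrable near infinity.
\end{itemize}

Put $\theta(t)=t(\e^t-1)\ge0$. For any smooth $w$, the map $v=w+y$ solves (\ref{M}) exactly when
\begin{equation}\label{y}
\Delta y=\sum\sigma_i(\e^{Q_i\cdot y}-1)Q_i-E(w).
\end{equation}
Kato's inequality then gives, in distributions,
\begin{equation}\label{kato}
\Delta|y|\ge\frac{\sum\sigma_i\theta(Q_i\cdot y)}{1+|y|}-|E(w)| .
\end{equation}

\begin{lemma}\label{uniq}
Two solutions $v,v'$ of (\ref{M}) coincide if $\overline{|v-v'|}=o(\ln r)$ along some sequence $r\to\infty$.
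\end{lemma}

\begin{proof}
Take $w=v'$ in (\ref{kato}). Then $|y|$ is subharmonic, so its mean is a convex nondecreasing function of $\ln r$. The hypothesis makes the mean constant, so $|y|$ is harmonic. Now (\ref{kato}) gives $Q_i\cdot y\equiv0$ for all $i$.
\end{proof}

\begin{lemma}\label{exist}
Let $\nu\in\Pi$ and let $w$ be as in (\ref{w}). Then (\ref{y}) has a solution $y=O(\ln\ln r)$ with
\begin{equation}\label{fin}
\int_{\R^2}\Big(|\nabla y|^2+\sum\sigma_i\theta(Q_i\cdot y)\Big)\dd x<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Write $E=E(w)$. For $R\ge5$, the convex coercive functional
\[
\int_{B_R}\Big(\tfrac12|\nabla y|^2+\sum\sigma_i(\e^{Q_i\cdot y}-1-Q_i\cdot y)-E\cdot y\Big)\dd x
\]
has a minimizer $y_R$ in $W^{1,2}_0(B_R;\R^k)$. By the Moser--Trudinger inequality and elliptic regularity, $y_R$ is a smooth solution of (\ref{y}) in $B_R$. Extend it by zero. Testing the equation with $y_R$ gives
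\begin{equation}\label{test}
\int\Big(|\nabla y_R|^2+\sum\sigma_i\theta(Q_i\cdot y_R)\Big)\dd x=\int E\cdot y_R\dd x .
\end{equation}
Let $h=C\ln\ln\max\{r,3\}$, with $C$ so large that $-\Delta h=C(r\ln r)^{-2}\ge|E|$ for $r>3$. By (\ref{kato}) and the maximum principle on $3<r<R$,
\begin{equation}\label{bar}
|y_R|\le M_R+h,\qquad M_R=\max_{r\le3}|y_R| .
\end{equation}
Note that $|E|(1+h)$ is integrable.

Suppose that $M_R\to\infty$ along a sequence, and set $Y_R=y_R/M_R$. By (\ref{test}) and (\ref{bar}), $\int|\nabla Y_R|^2\dd x\le C/M_R$. A subsequence therefore converges, in $L^2_{\rm loc}$ and almost everywhere, to a constant $-\omega$. Since $\Delta|Y_R|\ge-C/M_R$ in $B_4$, the mean value inequality at a point where $M_R$ is attained gives $|\omega|\ge1$.

Dividing (\ref{test}) by $M_R$ and using dominated convergence, we obtain
\[
\limsup\sum\int\sigma_i\big(\e^{M_RQ_i\cdot Y_R}-1\big)\,Q_i\cdot Y_R\dd x\le-\int E\cdot\omega\dd x .
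\]
The integrands on the left are nonnegative. Fatou's lemma shows first that $Q_i\cdot\omega\ge0$ for $i\ge1$, and then that
\[
\sum\int\sigma_i\,Q_i\cdot\omega\dd x\le-\int E\cdot\omega\dd x<\infty .
\]
By (\ref{wJ}), $\sigma_i$ is not integrable for $i\in J$. Hence $\omega\in L^\perp$ and $\xi\cdot\omega=0$. Inserting the definition of $E$, we find $0\le-\int\Delta w\cdot\omega\dd x=4\pi\nu\cdot\omega$, contrary to (F2).

So $M_R$ is bounded. By (\ref{bar}) and interior estimates, a subsequence of $y_R$ converges locally smoothly as $R\to\infty$. The limit is $O(\ln\ln r)$, and (\ref{fin}) follows from (\ref{test}).
\end{proof}

Thus $v_\nu=w+y$ exists and is unique. We now prove the rest of part (ii). Denote the components of $y$ in $L$ and $L^\perp$ by $y^L$ and $y^\perp$. Since $\e^t\le C(1+\theta(t))$, (\ref{fin}) shows that $\rho_j\in L^1$ for $j\notin J$.

\begin{lemma}
At infinity, $y^L\to0$ and $r^2\rho_j\to0$ for $j\notin J$.
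\end{lemma}

\begin{proof}
Let $D$ be the disk of radius $r/2$ centered at $x$, and let $\eta$ be the average of $y^\perp$ over $D$. For $i\in J$ we have $\sigma_i\ge cr^{-2}$, so the average of $\theta(Q_i\cdot y)$ over $D$ tends to zero by (\ref{fin}). Since $|t|\le\varepsilon+C_\varepsilon\theta(t)$ for each $\varepsilon>0$, so does the average of $|y^L|$. By the Poincar\'e inequality and (\ref{fin}), the average of $|y-\eta|$ tends to zero as well.

For $j\notin J$, (\ref{wj}) shows that $\sigma_j$ varies on $D$ by a bounded factor. Jensen's inequality gives
\[
r^2\e^{Q_j\cdot\eta}\sup_D\sigma_j\le C\int_D\rho_j\dd x\to0 .
\]
As $\eta\in L^\perp$, it follows from (\ref{wJ}) that $E(w+\eta)=o(r^{-2})$ on $D$. Apply (\ref{kato}) with $w+\eta$ in place of $w$. The mean value inequality yields $|y(x)-\eta|\to0$, and both assertions follow.
\end{proof}

With (\ref{wJ}), this proves the statements about $\rho_i$. It remains to show that $\Delta y$ is integrable. For large $r$,
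\[
\Delta y=Hy^L+f,\qquad H=\sum_{i\in J}b_i\,Q_i\otimes Q_i,\qquad f=\sum_{j\notin J}\rho_jQ_j-\Delta w\in L^1,
\]
where $b_i=\sigma_i\int_0^1\e^{sQ_i\cdot y}\dd s$ is comparable to $r^{-2\alpha_i}$. Therefore $\pi_lH\pi_l\ge cr^{-2t_l}$ on $V_l$, and $|\pi_lH\pi_{l'}|\le Cr^{-2\max\{t_l,t_{l'}\}}$. With $Z_l=r^{-2t_l}|\pi_ly|$, Kato's inequality gives
\[
\Delta|\pi_ly|\ge cZ_l-C\sum_{l'>l}Z_{l'}-o(1)\sum_{l'<l}Z_{l'}-|f| .
\]
Multiply by $\Lambda^l$, for a large constant $\Lambda$, and add. For large $r$ we obtain
\[
\Delta\sum_l\Lambda^l|\pi_ly|\ge c\sum_lZ_l-C|f| .
\]
By ($*$), the $Z_l$ are integrable near infinity. Since $|Hy^L|\le C\sum_l Z_l$, the function $\Delta v_\nu$ is integrable. Now (\ref{mean}) gives $\int F\dd x=2\pi\nu$.

\section{Proof of Theorem 2.1: necessity of the flux conditions}

We need a standard fact about logarithmic potentials.

\begin{lemma}\label{pot}
If $f$ is smooth, integrable and of polynomial growth, then $\Delta U=f$ has a solution with $U=\frac1{2\pi}(\int f\dd x)\ln r+o(\ln r)$.
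\end{lemma}

\begin{proof}
Let $f=O(r^M)$ with $M\ge1$, and put $U(x)=\frac1{2\pi}\int\ln\frac{|x-x'|}{1+|x'|}f(x')\dd x'$. The region $|x-x'|<r^{-M}$ contributes $o(1)$. Elsewhere the kernel divided by $\ln r$ is uniformly bounded and tends pointwise to $1$, so dominated convergence applies.
\end{proof}

Let $v=O(\ln r)$ solve (\ref{M}). Take the map $w$ attached to $\nu^0$, so that $w=w_0$ for large $r$, and put $y=v-w$. From (\ref{kato}) and ($*$),
\begin{equation}\label{weak}
\int_{r>3}\frac{\sigma_i\theta(Q_i\cdot y)}{\ln r}\dd x<\infty,\qquad i=1,\dots,n .
\end{equation}
For $j\notin J$ we have $\sigma_j=O(r^{-2-2\delta})$ with some $\delta>0$. Where $Q_j\cdot y\le\delta\ln r$, this gives $\rho_j\le Cr^{-2-\delta}$. Elsewhere $\rho_j\le C\sigma_j\theta(Q_j\cdot y)/\ln r$. Hence $\rho_j\in L^1$.

The component of $v$ in $L^\perp$ satisfies $\Delta v^\perp=\sum_{j\notin J}\rho_jQ_j^\perp$. The right side is integrable and of polynomial growth. By Lemma \ref{pot} and Liouville's theorem, $v^\perp/\ln r$ has a limit. So there is $\nu\in\nu^0+L^\perp$ with
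\[
v=-2\nu\ln r+y^L+o(\ln r).
\]

Put $\Theta=\sum_{i\in J}\theta(Q_i\cdot y)+r^2\sum_{j\notin J}\rho_j$. By (\ref{wJ}) and (\ref{weak}),
\[
\int_3^\infty\overline\Theta(r)\,\frac{\mathrm dr}{r\ln r}<\infty .
\]
Thus $\overline\Theta\to0$ along some sequence of radii tending to infinity. Since $|t|\le1+\theta(t)$, along this sequence
\begin{equation}\label{seq}
\overline{|v+2\nu\ln r|}=o(\ln r).
\end{equation}
On the same circles, Jensen's inequality gives $r^{2-2\gamma_j(\nu)+o(1)}\le r^2\overline{\rho_j}\to0$ for $j\notin J$. Hence $\gamma_j(\nu)\ge1$, and (F1) holds by Lemma \ref{L2}.

If $\omega$ is as in (F2), then $\Delta(v\cdot\omega)=\sum\rho_iQ_i\cdot\omega$ is nonnegative and not identically zero. By (\ref{mean}) and (\ref{seq}), $\nu\cdot\omega<0$. So $\nu\in\Pi$, and $v=v_\nu$ by (\ref{seq}) and Lemma \ref{uniq}. Theorem \ref{T1} is proved.

\section{Proof of Theorem 2.2}

Let $v$ solve (\ref{M}) with nonzero entire functions $P_i$. Away from the zeros of $\rho_i$ we have $2|D\phi_i|^2=|\nabla\rho_i|^2/\rho_i$. Hence $\Delta\rho_i=2|D\phi_i|^2+\rho_iQ_i\cdot\Delta v$ everywhere. Summing gives the Bogomol'nyi identity (compare \cite[(4.5)]{Eto})
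\begin{equation}\label{W}
\Delta W=4\mathcal H,\qquad W=\sum\rho_i-\xi\cdot v .
\end{equation}
By (\ref{mean}), the energy equals $\frac\pi2\lim\overline W/\ln r$, whether finite or not. Note also that for an entire map $g:\C\to\C^k$, the change
\begin{equation}\label{g}
v\mapsto v-2\operatorname{Re}g,\qquad P_i\mapsto P_i\e^{Q_i\cdot g}
\end{equation}
is the gauge transformation $\chi=\operatorname{Im}g$.

\begin{lemma}\label{poly}
If the energy is finite, then after a change (\ref{g}) the $P_i$ are polynomials and $v=O(\ln r)$.
\end{lemma}

\begin{proof}
Since $|\Delta v|\ge\operatorname{dist}(\xi,\Gamma)$, we have $\xi\in\Gamma$. Write $\xi=\sum_{i\in I}c_iQ_i$ with $c_i>0$ and $I\subset\{1,\dots,n\}$ maximal. Let $L_I$ be the span of these $Q_i$.

\emph{Step 1: the component in $L_I$.} The function
\[
W_1=W-\sum_{i\in I}c_i\ln|P_i|^2=\sum\rho_i-\sum_{i\in I}c_i\ln\rho_i
\]
satisfies
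\begin{equation}\label{coer}
W_1\ge c\Big(\sum\rho_i+\sum_{i\in I}|\ln\rho_i|\Big)-C .
\end{equation}
Taking means gives $\sum_Ic_i\overline{\ln|P_i|^2}\le\overline W+C=O(\ln r)$. By Jensen's formula, each $P_i$ with $i\in I$ has finitely many zeros. So $P_i=p_i\e^{g_i}$, with $p_i$ a polynomial and $g_i$ entire.

The function
\[
Z=W_1+\sum_{i\in I}c_i\ln|p_i|^2=W-2\sum_{i\in I}c_i\operatorname{Re}g_i
\]
is smooth and bounded below, and $\Delta Z=4\mathcal H$. By Poisson's inequality and (\ref{mean}),
\[
Z(x)-\inf Z\le3\big(\overline Z(2r)-\inf Z\big)=O(\ln r).
\]
Now (\ref{coer}) gives $\rho_i=O(\ln r)$ for all $i$, and $\ln\rho_i=O(\ln r)$ for $i\in I$. Choose a basis of $L_I$ among the $Q_i$, $i\in I$, and use (\ref{g}) to make the corresponding $P_i$ polynomials. The component of $v$ in $L_I$ is then $O(\ln r)$.

\emph{Step 2: the component in $L_I^\perp$.} We mark components in $L_I^\perp$ by $\perp$. By maximality of $I$, no nontrivial nonnegative combination of the $Q_j$, $j\notin I$, lies in $L_I$. Hence
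\begin{equation}\label{point}
\Big|\sum_{j\notin I}s_jQ_j^\perp\Big|\ge c\sum_{j\notin I}s_j\qquad\text{whenever all }s_j\ge0 .
\end{equation}
Since $\Delta v^\perp=\sum_{j\notin I}\rho_jQ_j^\perp$, we have $\overline{v^\perp}(r)=v^\perp(0)+X(r)$, where
\[
X=\sum_{j\notin I}M_jQ_j^\perp,\qquad M_j(r)=\frac1{2\pi}\int_{B_r}\rho_j(x')\ln\frac r{|x'|}\dd x'\ge0 .
\]
The mean of $\ln|P_j|^2$ is nondecreasing, and $\ln\rho_j\le C\ln r$. With Step 1 this gives $Q_j^\perp\cdot X\le C\ln r$. Multiplying by $M_j$ and summing, we get $|X|^2\le C\ln r\sum_{j\notin I}M_j$. By (\ref{point}), $M_j=O(\ln r)$, that is, $\rho_j\in L^1$.

By Lemma \ref{pot}, $v^\perp$ is a harmonic function plus $O(\ln r)$. We remove the harmonic function by (\ref{g}), without changing the component in $L_I$. Then $v=O(\ln r)$, and $|P_i|^2=\rho_i\e^{-Q_i\cdot v}$ has polynomial growth.
\end{proof}

We prove (i). Assume (a). Both $P_i$ and the function $P_i\e^{Q_i\cdot g}$ from Lemma \ref{poly} are polynomials, so $g$ is constant. Hence $v=O(\ln r)$, and $v=v_\nu$ with $\nu\in\Pi$. If some $\gamma_i(\nu)$ were negative, $W$ would grow like a power of $r$ and the energy would be infinite. So (c) holds.

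Assume (c). By \S4, $\rho_i-\sigma_i\to0$ for $i\in J$ and $\rho_j\to0$ for $j\notin J$. So (b) follows from (\ref{wJ}). Moreover $\overline W/\ln r\to2\xi\cdot\nu$, which gives the value of the energy.

Assume (b). There are finitely many cones generated by subfamilies of the charges, and they are closed. So for small fixed $\delta>0$ and all large $r$, the vector $\xi$ lies in the cone of those $Q_i$ with $\rho_i(x)\ge\delta$. Fix one representation $\xi=\sum c_iQ_i$, $c_i\geq0$, for each subfamily whose cone contains $\xi$. Summing over the subfamily attached to $x$, we find
\[
-\xi\cdot v=\sum c_i\big(\ln|P_i|^2-\ln\rho_i\big)\le C\ln r .
\]
Thus $W\le C\ln r$, and (a) holds.

For (ii), solve $\Delta\chi=-\nabla\cdot\mathbf A$ on $\R^2$ to make $\mathbf A$ divergence free. Then $\mathbf A=\frac12(\pa_2v,-\pa_1v)$ for some $v$, and the first equation in (\ref{bps}) says that $P_i=\phi_i\e^{-Q_i\cdot v/2}$ is entire. Now apply Lemma \ref{poly} and (i).

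If $(P,\nu)$ and $(P',\nu')$ give gauge equivalent solutions, then $v-v'$ is harmonic and $O(\ln r)$, hence constant. So $\nu=\nu'$, the gauge transformation is constant, and $P_i'=\e^{Q_i\cdot\zeta}P_i$. The converse follows from (\ref{g}) with $g=\zeta$ and from uniqueness. Theorem \ref{T2} is proved.

\section{Proof of the sharp pointwise estimates}

We now prove Theorem \ref{T3}. Put $a=|A|^2$, $b=|B|^2$, $c=|C|^2$, $p=u_1+u_2$ and $q=u_1-u_2$. Away from the vortex points, $\Delta p=f(p,q)$ and $\Delta q=g(p,q)$, where
\begin{align*}
f&=\lm_1ma(\e^{m(p+q)/2}-1)+(\lm_1+\lm_2)b(\e^p-1)-(\lm_2-\lm_1)c(\e^q-1),\\
g&=\lm_1ma(\e^{m(p+q)/2}-1)+(\lm_1+\lm_2)c(\e^q-1)-(\lm_2-\lm_1)b(\e^p-1).
\end{align*}
Condition (\ref{sharp}) becomes
\begin{equation}\label{sh}
\lm_1ma\max\{1,m/2\}\le(\lm_2-\lm_1)\min\{b,c\}.
\end{equation}
For $U=(u_1/\sqrt{\lm_1},u_2/\sqrt{\lm_2})$ the system is $\Delta U=G(U)$, where $G$ is the gradient of a function with positive definite Hessian. We have $p=Q_B\cdot U$, $q=Q_C\cdot U$, $f=Q_B\cdot G$ and $g=Q_C\cdot G$.

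A planar solution satisfies $\Delta|U|\ge\varepsilon|U|$ near infinity for some $\varepsilon>0$, so it decays exponentially. Integrating (\ref{L}), over the plane or a cell, gives (\ref{quant}) with integrals in place of $L^1$-norms. Since $b,c>0$, (\ref{quant}) holds exactly when $p,q\le0$. In particular (b) and (c) are equivalent.

\medskip\noindent\textbf{Sufficiency.} We use an invariant convex set, in the manner of Weinberger \cite{We}. For $t\le0$ we have $1-\e^{mt/2}\le\max\{1,m/2\}(1-\e^t)$. So (\ref{sh}) gives
\begin{equation}\label{out}
f(0,t)\ge0,\qquad g(t,0)\ge0\qquad(t\le0).
\end{equation}
Let $\mathcal K$ be the cone $\{p\le0,\ q\le0\}$ in the $U$-plane, and let $d(x)=\operatorname{dist}(U(x),\mathcal K)$. Suppose $d(x_0)>0$ at a point $x_0$ that is not a vortex point. Let $U_*$ be the point of $\mathcal K$ nearest to $U(x_0)$, and put $\omega=(U(x_0)-U_*)/d(x_0)$. Then $\omega$ is a nonnegative combination of those of $Q_B,Q_C$ whose constraints are active at $U_*$. By strict monotonicity and (\ref{out}),
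\[
\Delta(\omega\cdot U)(x_0)=\omega\cdot G(U(x_0))>\omega\cdot G(U_*)\ge0 .
\]
Also $\omega\cdot U\le d$, with equality at $x_0$. So $d$ is subharmonic off the vortex points, and its mean value inequality on small circles is strict wherever $d>0$.

Near a vortex point the logarithmic singularities of $p$ and $q$ are nonpositive, because $h_2$ divides $h_1$. Hence $d$ is bounded and extends to a bounded subharmonic function on $\R^2$. It is therefore constant, and by strictness it is zero. This argument covers both planar and periodic solutions.

Finally, on $\mathcal K$ we have $f(p,q)\ge f(p,q)-f(0,q)\ge C_0p$ for a constant $C_0>0$, and likewise $g\ge C_0q$. The strong maximum principle gives the last assertion of the theorem.

\medskip\noindent\textbf{Necessity.} Assume (b). Place all vortex points at the origin, and for $N\ge1$ take
\[
(N_1,N_2)=(N,0)\ \text{ if }b\ne c,\qquad (N_1,N_2)=(N,N)\ \text{ if }b=c .
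\]
The solution is radial by uniqueness. When $N_2=0$, the problem is invariant under $(u_2,b,c)\mapsto(-u_2,c,b)$. We may therefore assume $b\le c$. The function $s=q-p$ satisfies
\begin{equation}\label{s}
\Delta s=2\lm_2\big[b(\e^q-\e^p)+(c-b)(\e^q-1)\big]\le2\lm_2b(\e^q-\e^p).
\end{equation}
It vanishes at infinity. At the origin it is smooth if $b<c$ and tends to $+\infty$ if $b=c$. By (\ref{s}) it has no negative minimum, so $s\ge0$. Hence $\Delta s\le\kappa s$ with $\kappa=2\lm_2b$. Also $s\not\equiv0$, since for $b<c$ equation (\ref{s}) would otherwise force $q\equiv0$. Thus $s>0$.

\emph{Step 1: $\lm_1m^2a/2\le(\lm_2-\lm_1)b$.} Suppose that $\delta=\lm_1m^2a/2-(\lm_2-\lm_1)b$ is positive. Then $g_p(0,0)=\delta$ and $g_q(0,0)\ge\delta+\kappa$. Put $Y=-q\ge0$, so that $p=-Y-s$. Linearizing $g$, we get for large $r$
\[
\Delta Y\ge\tfrac12\delta s+(\kappa+\delta)Y .
\]
By comparison, $Y=O(\e^{-\sqrt{\kappa+\delta}\,r})$. Fix $\mu$ with $\kappa<\mu^2<\kappa+\delta$ and $\mu>0$. Since $\Delta\e^{-\mu r}\ge\kappa\e^{-\mu r}$ for large $r$, comparison also gives $s\ge\varepsilon\e^{-\mu r}$ there, for some $\varepsilon>0$. Test $\delta s\le2\Delta Y$ against distant translates of a fixed nonnegative bump function, and move the Laplacian onto the bump. The two decay rates contradict each other.

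In particular $\lm_2\ge\lm_1$.

\emph{Step 2: $\lm_1ma\le(\lm_2-\lm_1)b$.} Suppose that $2\delta=\lm_1ma-(\lm_2-\lm_1)b$ is positive. Fix $M>0$ with $\lm_1ma\,\e^{-mM/2}\le\delta$. Then $g\le-\delta$ whenever $p\le-M$ and $q\le0$. Let $R$ be the first radius at which $p=-M$. The constants $C_1,C_2,\dots$ below do not depend on $N$.

The functions $f$ and $g$ are bounded on $\mathcal K$, so $rp'(r)\ge2N-C_1r^2$. Since $p(2R)-p(R)\le M$, it follows that $R\to\infty$ as $N\to\infty$. At $r=R$ we have $-M=p\le q\le0$. On a unit disk centered at such a point, $p$ and $q$ are nonpositive and have bounded Laplacians. Harnack's inequality and the gradient estimate give
\begin{equation}\label{grad}
|p'(R)|+|q'(R)|\le C_2 .
\end{equation}
Integrating $\Delta q\le-\delta$ over an annulus, we obtain
\begin{equation}\label{rq}
rq'(r)\ge\tfrac12\delta(R^2-r^2)-C_2R,\qquad 0<r<R .
\end{equation}

If $b=c$, then $q$ is smooth at the origin. Letting $r\to0$ in (\ref{rq}) bounds $R$, a contradiction.

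If $b<c$, then (\ref{rq}) gives $q'\ge1$ for $r\le R-C_3$. As $q\le0$, it follows that $c\e^q\le(c-b)/2$ for $r\le R-C_4$. On that disk (\ref{s}) gives $\Delta s\le-\lm_2(c-b)$. Since $s$ is smooth and $\Delta s$ is uniformly bounded,
\[
Rs'(R)\le-\tfrac12\lm_2(c-b)(R-C_4)^2+C_5R .
\]
This contradicts (\ref{grad}) for large $N$.

Steps 1 and 2 together give (\ref{sh}). Theorem \ref{T3} is proved.

\section{Degenerate cases: planar solutions}

We finish by computing $\Pi$ for the model (\ref{model}), with arbitrary real $\xi_1,\xi_2$ and arbitrary nonzero polynomials of degrees $d_A,d_B,d_C$. The charges lie in an open half-plane, so $\Pi$ parametrizes exactly the finite-energy solutions. With $\beta_j=\sqrt{\lm_j}\,\nu_j$,
\[
\gamma_A=m\beta_1-d_A,\qquad\gamma_B=\beta_1+\beta_2-d_B,\qquad\gamma_C=\beta_1-\beta_2-d_C .
\]
These three numbers are subject to the single relation
\[
\gamma_B+\gamma_C-\frac2m\gamma_A=\tau,\qquad\text{where }\ \tau=\frac2md_A-d_B-d_C .
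\]

(i) Let $\xi_1>|\xi_2|$, and suppose $\xi_2\ne0$ or $\tau\le2$. Then (F2) is void, and (F1) holds for
\[
(\gamma_A,\gamma_B,\gamma_C)=
\begin{cases}
(-m\tau/2,\,0,\,0)&\text{if }\tau\le0,\\
(0,\,0,\,\tau)&\text{if }\tau>0,\ \xi_2>0,\\
(0,\,\tau,\,0)&\text{if }\tau>0,\ \xi_2<0,\\
(0,\,\tau/2,\,\tau/2)&\text{if }0<\tau\le2,\ \xi_2=0 .
\end{cases}
\]
In each case this is the only point of $\Pi$, by Theorem \ref{T1}(iii).

(ii) Let $\xi_1>0=\xi_2$ and $\tau>2$. The exponents $(0,\tau/2,\tau/2)$ give a vector $\nu^0$ as in Lemma \ref{L1}, with $J=\{A\}$. By Lemma \ref{L2}, $\Pi$ is given by $\gamma_A=0$ and $\gamma_B,\gamma_C\ge1$.

(iii) Let $\xi_1=\xi_2>0$. The only nonempty balanced set is $\{0,B\}$, so (F1) says that $\gamma_B=0$ and $\gamma_A,\gamma_C\ge1$. In (F2), $\omega$ is a positive multiple of $(\lm_1^{-1/2},-\lm_2^{-1/2})$, and the condition is $\beta_1/\lm_1<\beta_2/\lm_2$.

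(iv) Let $\xi=0$. Then (F1) forces $\gamma_A,\gamma_B,\gamma_C\ge1$, and $\omega=\nu$ violates (F2). If $\xi_1<|\xi_2|$, then $\xi\notin\Gamma$.

We have proved the following.

\begin{theorem}
The finite-energy solutions of (\ref{M}) for the model (\ref{model}), with nonzero polynomials, are as follows.

(i) If $\xi_1>|\xi_2|$, and $\xi_2\ne0$ or $\tau\le2$, there is exactly one.

(ii) If $\xi_1>0=\xi_2$ and $\tau>2$, they correspond bijectively to the points of the closed segment
\[
\beta_1=\frac{d_A}m,\qquad 1+d_B-\frac{d_A}m\le\beta_2\le\frac{d_A}m-d_C-1 .
\]
All have energy $\pi\xi_1d_A/m$ and approach the vacuum with $\rho_B=\rho_C=0$.

(iii) If $\xi_1=\xi_2>0$, they correspond bijectively to the points of the possibly empty half-open segment
\[
\beta_1+\beta_2=d_B,\qquad\max\Big\{\frac{d_A+1}m,\frac{d_B+d_C+1}2\Big\}\le\beta_1<\frac{\lm_1d_B}{\lm_1+\lm_2}.
\]
The case $\xi_1=-\xi_2>0$ follows by exchanging $B$ with $C$ and changing the sign of $\beta_2$.

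(iv) In all other cases there are none.
\end{theorem}

For example, take $m=2$ and $\xi_2=0$, as in \cite[\S4.2]{Eto}, with $P_A=z^3$ and $P_B=P_C=1$. There is exactly one vortex for each $\beta_2\in[-\frac12,\frac12]$. These vortices are pairwise gauge inequivalent, although they have the same zeros, the same energy and the same vacuum at infinity.

\begin{thebibliography}{99}\small
\bibitem{Ba} J. M. Baptista, Moduli spaces of Abelian vortices on K\"ahler manifolds, arXiv:1211.0012.
\bibitem{Do} S. K. Donaldson, Boundary value problems for Yang--Mills fields, \emph{J. Geom. Phys.} 8 (1992) 89--122.
\bibitem{Eto} M. Eto, T. Fujimori, S. B. Gudnason, K. Konishi, T. Nagashima, M. Nitta, K. Ohashi and W. Vinci, Fractional vortices and lumps, arXiv:0905.3540.
\bibitem{GIL} M. A. Guest, A. R. Its and C.-S. Lin, The tt*-Toda equations of $A_n$ type, arXiv:2302.04597.
\bibitem{JT} A. Jaffe and C. H. Taubes, \emph{Vortices and Monopoles}, Birkh\"auser, Boston, 1980.
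\bibitem{Ko} E. Kohlberg, On the nucleolus of a characteristic function game, \emph{SIAM J. Appl. Math.} 20 (1971) 62--66.
\bibitem{LM} Q. Li and T. Mochizuki, Isolated singularities of Toda equations and cyclic Higgs bundles, arXiv:2010.06129.
\bibitem{LTY} C.-S. Lin, G. Tarantello and Y. Yang, Solutions to the master equations governing fractional vortices, arXiv:1204.2818.
\bibitem{Mi} N. Miyatake, Generalized Kazdan--Warner equations associated with a linear action of a torus on a complex vector space, arXiv:2002.09141.
\bibitem{Mo} T. Mochizuki, Harmonic bundles and Toda lattices with opposite sign, arXiv:1301.1718.
\bibitem{Sch} B. J. Schroers, The spectrum of Bogomol'nyi solitons in gauged linear sigma models, arXiv:hep-th/9603101.
\bibitem{Si} C. T. Simpson, Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization, \emph{J. Amer. Math. Soc.} 1 (1988) 867--918.
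\bibitem{T} C. H. Taubes, Arbitrary $N$-vortex solutions to the first order Ginzburg--Landau equations, \emph{Commun. Math. Phys.} 72 (1980) 277--292.
\bibitem{VW} S. Venugopalan and C. T. Woodward, Classification of affine vortices, arXiv:1301.7052.
\bibitem{We} H. F. Weinberger, Invariant sets for weakly coupled parabolic and elliptic systems, \emph{Rend. Mat.} 8 (1975) 295--310.
\bibitem{Xu} G. Xu, $U(1)$-vortices and quantum Kirwan map, arXiv:1211.0217.
\bibitem{Y1} Y. Yang, A necessary and sufficient condition for the existence of multisolitons in a self-dual gauged sigma model, \emph{Commun. Math. Phys.} 181 (1996) 485--506.
\bibitem{Y2} Y. Yang, On a system of nonlinear elliptic equations arising in theoretical physics, \emph{J. Funct. Anal.} 170 (2000) 1--36.
\end{thebibliography}

\end{document}
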